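# Symplectic Bott Manifolds and Elementary Modifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bott manifold is an iterated bundle of projective lines, and a Kähler form makes it a symplectic toric manifold. Pabiniak and Tolman asked whether the integral cohomology ring and the symplectic class determine a symplectic toric manifold. They proved this for Bott manifolds with rational symplectic class and the rational cohomology of a product of lines. We use elementary modifications of non-integrable vector bundles to construct a single almost complex structure that is tamed in every Kähler class of two different Bott manifolds. This gives a positive answer, in every dimension and for every Kähler class, under two explicit conditions on the cohomology ring. Both are vacuous in the case treated by Pabiniak and Tolman. One of them is arithmetic, and can be removed by passing to finite toric covers. We do not settle the question for all Bott manifolds.

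## 1. Introduction

Starting from a point $B_0$, one can form a *Bott tower*
$$B=B_n\to B_{n-1}\to\dots\to B_0,\qquad B_k=\mathbb P(\mathcal O\oplus L_k),$$
where $L_k$ is a holomorphic line bundle on $B_{k-1}$ [7]. The *Bott manifold* $B$ is a smooth projective toric variety. Put $\alpha_k=c_1(L_k)$, and let $t_k$ be the first Chern class of the vertical tangent bundle of $B_k\to B_{k-1}$. Then
$$H^*(B;\mathbb Q)=\mathbb Q[t_1,\dots,t_n]\big/\big(t_k^2-\alpha_k^2\big)_{1\le k\le n}.$$
The ring records the square of the twisting class $\alpha_k$, but not the class itself. Different choices of square root can give different Bott manifolds with the same cohomology ring.

Masuda and Suh asked whether toric manifolds with isomorphic integral cohomology rings are diffeomorphic [10]. The answer is negative in general [5], but Choi, Hwang and Jang showed that every cohomology ring isomorphism between Bott manifolds is induced by a diffeomorphism [2]. Pabiniak and Tolman [13] posed the symplectic counterpart. For Bott manifolds $(B,\omega)$ and $(B',\omega')$ with Kähler forms, its strong form reads as follows.

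> Is every graded ring isomorphism $\varphi\colon H^*(B';\mathbb Z)\to H^*(B;\mathbb Z)$ with $\varphi[\omega']=[\omega]$ induced by a symplectomorphism?

Using toric degenerations, they answered this positively when $[\omega]$ is rational and $H^*(B;\mathbb Q)\cong H^*((\mathbb P^1)^n;\mathbb Q)$. Related rigidity theorems are known for products of two projective spaces [11] and for monotone Bott manifolds [1].

Two difficulties appear beyond these cases. Changing one square root can produce a manifold that neither degenerates to the original one nor is a degeneration of it. Moreover, if several square roots have to be changed, then changing them one at a time can take $[\omega]$ out of the Kähler cone (Example 5). We avoid both difficulties by giving up integrability. We build one almost complex tower of $\mathbb P^1$-bundles in which all the required square roots are normal classes of holomorphic sections, and compare it with $B$ and with $B'$.

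Our main result, Theorem 1, answers the question positively whenever $B$ is *uncoupled* and *integral*. The first condition excludes one type of quadratic relation, involving a stage whose square is a product of two classes of square zero. The second is a divisibility condition on square roots. There is no condition on $[\omega]$, and the choices of square root may be nested to any depth. The theorem contains the rigidity theorem of Pabiniak and Tolman, without its rationality hypothesis. Theorem 2 shows that for every uncoupled $B$ the answer is positive after passing to finite toric covers. The unconditional statement is not proved here; Remark 3 says where the method stops.

Section 2 constructs the modifications. In Section 3 we show that a holomorphic section of a $\mathbb P^1$-bundle gives a large supply of taming forms. In Section 4 we describe the square roots of the classes $t_k^2$, define the two conditions, and put $\varphi$ into a normal form. The theorems are proved in Section 5.

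## 2. Elementary modifications

Throughout, manifolds are closed and connected, and the word *holomorphic* carries no assumption of integrability.

Let $X$ be an almost complex manifold. A *$\bar\partial$-bundle* on $X$ is a complex vector bundle together with an operator $\bar\partial$ that is the $(0,1)$-part of a complex-linear connection. Such bundles can be dualised, tensored, and pulled back along holomorphic maps. A subbundle is *holomorphic* if $\bar\partial$ preserves it. The subbundle and the quotient are then $\bar\partial$-bundles.

Let $E$ be a $\bar\partial$-bundle of rank two, and let $\pi\colon\mathbb P(E)\to X$ be its bundle of lines. A connection inducing $\bar\partial$ splits the tangent bundle of $\mathbb P(E)$ into $\pi^*TX$ and the vertical tangent bundle. This makes $\mathbb P(E)$ almost complex and $\pi$ holomorphic. Adding a $(1,0)$-form to the connection changes the splitting by a complex-linear map, so the almost complex structure depends only on $\bar\partial$. It is unchanged if $E$ is tensored with a $\bar\partial$-bundle of rank one.

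We write $t$ for the first Chern class of the vertical tangent bundle. The *normal class* of a line subbundle $\ell\subset E$ is
$$c_1\big(\operatorname{Hom}(\ell,E/\ell)\big)=c_1(E)-2c_1(\ell).$$

**Example 1.** The second fundamental form of the tautological subbundle $\mathcal O(-1)\subset\pi^*E$ is the projection onto the vertical tangent bundle, which is complex-linear. Hence $\mathcal O(-1)$ is holomorphic. Its normal class is $t$.

**Example 2.** Let $\ell\subset E$ be a holomorphic line subbundle with normal class $\beta$. The composition $\mathcal O(-1)\to\pi^*E\to\pi^*(E/\ell)$ is a holomorphic section of a line bundle with first Chern class $\frac12(t+\beta)$. Its zero set is the section $\mathbb P(\ell)$. The integral class
$$\tfrac12(t-\beta)=c_1\big(\operatorname{Hom}(\mathcal O(-1),\pi^*\ell)\big)$$
restricts to zero on $\mathbb P(\ell)$.

The next construction is the elementary modification of algebraic geometry [9]. In our setting it requires only a topological hypothesis.

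**Proposition 1.** *Let $U$ be a $\bar\partial$-bundle of rank one on $X$ with $c_1(U)=u$, and let $s$ be a holomorphic section whose zero set $D$ is a submanifold of real codimension two. Let $\nu\in H^2(X;\mathbb Z)$ restrict to zero on $D$, and let $d\ge1$. Then some $\bar\partial$-bundle of rank two on $X$ has holomorphic line subbundles with normal classes $du+\nu$ and $du-\nu$.*

*Proof.* Let $N$ be a smooth line bundle with $c_1(N)=\nu$. It has a nowhere vanishing section $b$ near $D$. By a partition of unity, choose a $\bar\partial$-operator on $N$ such that $\bar\partial b=0$ on a neighbourhood $W$ of $D$. Glue $\mathbb C\oplus N$ over $X\setminus D$ to $\mathbb C\oplus U^{d}$ over $W$ by
$$(z_1,\,z_2b)\longmapsto(z_1+z_2,\;z_2s^d).$$
Over $W\setminus D$ this map has a constant invertible matrix in holomorphic frames. It therefore defines a $\bar\partial$-bundle $E$ on $X$.

The two summands of $\mathbb C\oplus N$ extend over $W$ as the holomorphic subbundles spanned by $(1,0)$ and $(1,s^d)$. This gives holomorphic subbundles $\ell_1\cong\mathbb C$ and $\ell_2\cong N$. The gluing also shows that $E/\ell_1\cong N\otimes U^d$. Hence $c_1(E)=du+\nu$, and the normal classes are as stated. ∎

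**Example 3.** On $\mathbb P^1\times\mathbb P^1$, take a smooth curve $D$ of bidegree $(2,2)$, $\nu=(1,-1)$ and $d=1$. We obtain normal classes $(3,1)$ and $(1,3)$. No integrable bundle has both. Indeed, since $H^1(\mathcal O(-3,-1))=0$, such a bundle would be a twist of $\mathcal O\oplus\mathcal O(3,1)$, which does not contain $\mathcal O(1,-1)$ as a subbundle.

## 3. Taming cones

A closed two-form $\Omega$ *tames* an almost complex structure $J$ if $\Omega(v,Jv)>0$ for all $v\ne0$ [6]. This condition is open in $(\Omega,J)$ and convex in $\Omega$, and it implies that $\Omega$ is symplectic. The classes of taming forms make up a convex cone
$$\mathcal K(X)=\mathcal K(X,J)\subset H^2(X;\mathbb R).$$

The following proof combines minimal coupling [14] with a slowly varying radial profile, as in symplectic inflation [8].

**Proposition 2.** *Suppose that a rank two $\bar\partial$-bundle $E$ on $X$ has a holomorphic line subbundle $\ell$ with normal class $\rho$. If $c>0$ and $\kappa\pm c\rho\in\mathcal K(X)$, then $\kappa+ct\in\mathcal K(\mathbb P(E))$.*

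*Proof.* Tensor with $\ell^{-1}$ and choose a smooth splitting. Then $E=\mathbb C\oplus L$ with $c_1(L)=\rho$, and $\bar\partial$ is upper triangular. Conjugation by $\operatorname{diag}(\lambda,1)$, with $\lambda>0$, multiplies the off-diagonal entry by $\lambda$. It acts on $\mathbb P(E)$ by a diffeomorphism isotopic to the identity. Since taming is open, we may assume that $\bar\partial$ is diagonal.

Now $\mathbb P(E)$ is the union of $L$ and a section at infinity. Choose a Hermitian metric on $L$, and take the unitary connection that induces $\bar\partial$. Let $\theta$ be its connection form away from the zero section, normalised to have integral $1$ over each fibre circle. Put $r=\frac1{2\pi}\log|z|$ for $z\in L$. Then $dr+i\theta$ has type $(1,0)$, and $d\theta$ is the pullback of a form in the class $-\rho$.

Choose taming forms $\omega_\pm$ on $X$ in the classes $\kappa\pm c\rho$. There is a one-form $\sigma$ on $X$ such that
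$$2c\,d(\theta+\sigma)=\omega_--\omega_+.$$
Given $\varepsilon>0$, choose a smooth function $f\colon\mathbb R\to(0,1)$ with $0<f'\le\varepsilon$, such that $f$ is a multiple of $e^{4\pi r}$ near $-\infty$ and $1-f$ is a multiple of $e^{-4\pi r}$ near $+\infty$. Set
$$\Omega=\omega_++2c\,d\big(f(r)(\theta+\sigma)\big)=\omega_--2c\,d\big((1-f(r))(\theta+\sigma)\big).$$
These two expressions show that $\Omega$ extends smoothly over both sections. Along each section it is the direct sum of $\omega_+$ or $\omega_-$ and a positive area form on the fibre, so it tames $J$ there. It gives the fibres area $2c$ and restricts to $\omega_+$ on the zero section. Hence $[\Omega]=\kappa+ct$.

Away from the two sections,
$$\Omega=(1-f)\,\omega_++f\,\omega_-+2cf'\,dr\wedge(\theta+\sigma).$$
Let $w$ be a tangent vector with projection $v$ to $X$, and put $\xi=dr(w)$, $\eta=\theta(w)$. Then
$$\big(dr\wedge(\theta+\sigma)\big)(w,Jw)=\xi\big(\xi+\sigma(Jv)\big)+\eta\big(\eta+\sigma(v)\big),$$
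and therefore
$$\Omega(w,Jw)\ \ge\ \min_\pm\omega_\pm(v,Jv)-c\varepsilon\big(\sigma(v)^2+\sigma(Jv)^2\big)+cf'\,(\xi^2+\eta^2).$$
Since $X$ is compact, this is positive for all $w\neq0$ once $\varepsilon$ is small. ∎

**Definition 1.** An almost complex manifold $M$ *dominates* an almost complex manifold $N$ via a diffeomorphism $\psi\colon M\to N$ if there is a path $J_s$ of almost complex structures on $N$, from $\psi_*J_M$ to $J_N$, such that $\mathcal K(N,J_N)\subset\mathcal K(N,J_s)$ for all $s$.

Domination is transitive, because paths can be concatenated.

**Lemma 1.** *Suppose that $M$ dominates $N$ via $\psi$, and that $\omega$ tames $J_N$. Then $\psi^*[\omega]\in\mathcal K(M)$, and every form in this class that tames $J_M$ is isotopic to $\psi^*\omega$.*

*Proof.* The first assertion is part of the definition. By openness and compactness, the parameter interval can be divided into finitely many closed intervals, on each of which a single form in the class $[\omega]$ tames every $J_s$. Two cohomologous forms that tame a common structure are joined by a linear path of symplectic forms. They are therefore isotopic by Moser's theorem [12]. ∎

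The two standard sections of $B_k\to B_{k-1}$ are holomorphic, and $t_k$ restricts to $\pm\alpha_k$ on them. Restricting a taming form to these sections and to a fibre gives
$$\kappa+ct_k\in\mathcal K(B_k)\quad\Longrightarrow\quad c>0\ \text{ and }\ \kappa\pm c\alpha_k\in\mathcal K(B_{k-1}).\tag{1}$$
In particular $\kappa\in\mathcal K(B_{k-1})$, by convexity. By induction, every class in $\mathcal K(B_k)$ has positive coefficients in the basis $t_1,\dots,t_k$.

**Remark 1.** The converse of (1) holds by Proposition 2. A taming class is positive on every torus-invariant curve, so $\mathcal K(B)$ is the Kähler cone of $B$.

**Lemma 2.** *Suppose that $M$ dominates $B_{k-1}$ via $\psi$. Let $E$ be a rank two $\bar\partial$-bundle on $M$ that has a holomorphic line subbundle with normal class $\pm\psi^*\alpha_k$. Then $\mathbb P(E)$ dominates $B_k$ via a diffeomorphism that covers $\psi$ and pulls $t_k$ back to $t$.*

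*Proof.* Identify $M$ with $B_{k-1}$, and let $J_s$ be a path as in Definition 1. Replacing $L_k$ by its dual changes neither $B_k$ nor $t_k$, so we may take the sign to be positive. After tensoring with a line bundle, $E$ is smoothly isomorphic to $\mathbb C\oplus L_k$, with the given subbundle as the first summand.

The operators of $E$ and of $\mathcal O\oplus L_k$ are induced by connections $\nabla_0$ and $\nabla_1$ that preserve this summand. The pairs $\big(J_s,(1-s)\nabla_0+s\nabla_1\big)$ give a path of almost complex structures from $\mathbb P(E)$ to $B_k$. The first summand is holomorphic throughout. By (1) and Proposition 2, each structure on this path is tamed in every class of $\mathcal K(B_k)$. ∎

## 4. Square roots in the cohomology of Bott manifolds

Put $\Lambda_k=H^2(B_k;\mathbb Z)$, $V_k=\Lambda_k\otimes\mathbb Q$ and $\Lambda=\Lambda_n$. The projective bundle formula gives
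$$\Lambda_k=\Lambda_{k-1}\oplus\mathbb Z\cdot\tfrac12(t_k+\alpha_k).\tag{2}$$
Thus $\Lambda\cap V_k=\Lambda_k$ and $t_k\equiv\alpha_k \pmod{2\Lambda}$, and the coefficient of $t_k$ in an element of $\Lambda_k$ lies in $\frac12\mathbb Z$. We call the stage $k$ *even* if $t_k\in2\Lambda$, and *odd* otherwise. The primitive class $p_k$ on the ray through $t_k$ is $t_k/2$ or $t_k$ accordingly.

The stages may be permuted in any way that keeps each $\alpha_k$ in the span of the earlier classes $t_j$. Indeed, such a permutation is a product of exchanges of adjacent stages that form a fibre product. We call it a *reordering*.

The ring $H^*(B_j;\mathbb Q)$ is free over $H^*(B_{j-1};\mathbb Q)$ with basis $1,t_j$. The *height* of a class is the least $j$ such that it lies in $H^*(B_j;\mathbb Q)$. For $\gamma\in V_{j-1}$ we have
$$(at_j+\gamma)^2=(a^2\alpha_j^2+\gamma^2)+2a\gamma\,t_j.\tag{3}$$
In particular, a non-zero class of degree two and square zero is a multiple of some $t_j$.

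**Definition 2.** The stage $k$ is *null* if $t_k^2=0$. It is *hyperbolic* if $t_k^2$ is a non-zero multiple of $t_it_j$ for two distinct null stages $i$, $j$. Otherwise it is *ordinary*.

A *root* of a non-null stage $k$ is a class $\rho\in V_n$ with $\rho^2=t_k^2$. It is *pure* if it is a multiple of some $t_i$, and *mixed* otherwise.

**Lemma 3.** *Let $k$ be a non-null stage, and let $j<k$ be the height of $t_k^2$. Every mixed root of $k$ has height $j$. Moreover:*

1. *If $k$ is hyperbolic, with $t_k^2\in\mathbb Q\,t_it_j$, then its mixed roots lie in $\mathbb Qt_i+\mathbb Qt_j$.*
2. *If $k$ is ordinary, then it has at most two mixed roots up to sign. If it has two, then $j$ is non-null and they are*
$$at_j+b\beta\qquad\text{and}\qquad bt_j+a\beta,$$
*where $\beta\in V_{j-1}$ is a root of $j$ and $ab(a^2-b^2)\neq0$.*

*Proof.* By (3), a mixed root has the same height as its square. Let $2\delta\in V_{j-1}$ be the coefficient of $t_j$ in $t_k^2$. By (3) again, every mixed root has the form $at_j+\delta/a$. This proves part 1.

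Suppose that $at_j+\delta/a$ and $bt_j+\delta/b$ are roots with $a^2\neq b^2$. Comparing their squares gives
$$\delta^2=a^2b^2t_j^2.$$
If $j$ is null, then $\delta^2=0$ and $t_k^2=2\delta t_j$, so $k$ is hyperbolic. Otherwise this equation determines $b^2$ from $a$, and we take $\beta=\delta/(ab)$. ∎

**Definition 3.** A Bott manifold is *uncoupled* if its cohomology has no relation
$$t_k^2=(at_j+b\beta)^2$$
in which $j$ is hyperbolic, $\beta\neq\pm t_j$ is a root of $j$, and $a,b\in\mathbb Q$ satisfy $ab(a^2-b^2)\ne0$.

It is *integral* if the following hold for every non-null stage $k$:

1. every pure root of $k$ has the form $\pm t_i$;
2. if $k$ is ordinary, then $\frac12(\rho+\rho^*)\in\Lambda$ for all mixed roots $\rho,\rho^*$ of $k$;
3. if $k$ is hyperbolic, with $t_k^2\in\mathbb Q\,t_it_j$, then $i$ and $j$ are even.

Both conditions depend only on the ring and the unordered set of classes $t_k$. If $H^*(B;\mathbb Q)\cong H^*((\mathbb P^1)^n;\mathbb Q)$, then every stage is null and both conditions are vacuous.

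**Example 4.** Let $B_3=(\mathbb P^1)^3$ and $\alpha_4=\rho_4=\frac12(t_1+t_2+t_3)$. For $k\ge4$ put
$$\rho_{k+1}=2t_k+\rho_k,\qquad \rho_{k+1}^*=t_k+2\rho_k,$$
and let $\alpha_{k+1}$ be either of these classes. By induction they have the same square and are congruent modulo $2\Lambda$. Hence all $2^{n-4}$ choices give the same integral cohomology ring.

No stage is hyperbolic, and the non-zero squares $t_k^2$ have distinct heights. By Lemma 3 the roots of stage $4$ are $\pm t_4,\pm\rho_4$, and those of a stage $k\ge5$ are $\pm t_k,\pm\rho_k,\pm\rho_k^*$. So these manifolds are uncoupled and integral.

We use one result from the smooth theory, due to Choi, Masuda and Murai [4, Proposition 4.1]; see also [2, Lemma 3.2]. It states that *a graded ring isomorphism between the cohomology rings of two Bott manifolds sends each $t'_k$ to a non-zero rational multiple of $t_{\tau(k)}$, for some permutation $\tau$.* Primes refer to $B'$.

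**Proposition 3.** *Let $\varphi\colon H^*(B';\mathbb Z)\to H^*(B;\mathbb Z)$ be a graded ring isomorphism that sends some Kähler class to a Kähler class. After reordering both towers, $\varphi(t'_k)=t_k$ for all $k$, and the null stages come first.*

*Proof.* Write the Kähler class on $B$ as $\sum c_kt_k=\sum e_kp_k$, and similarly on $B'$. By the result just quoted, $\varphi(p'_k)=\pm p_{\tau(k)}$. All the coefficients are positive by (1). So the signs are positive and $e'_k=e_{\tau(k)}$.

Choose a null stage $k$ of $B$ for which $e_k$ is maximal. We claim that $\alpha_k=0$. Otherwise $\alpha_k=mp_j$ for a null stage $j<k$ and an integer $m\ne0$, which is even if $k$ is even. Apply (1) to the class $\sum_{i\le k}c_it_i\in\mathcal K(B_k)$, and consider the coefficient of $p_j$. This gives
$$e_j>|m|c_k\ge e_k,$$
a contradiction. The same argument applies to the corresponding stage of $B'$.

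Move these two stages to the front, so that $\varphi(t'_1)=t_1$. The fibre of $B\to B_1$ is a Bott manifold with cohomology ring $H^*(B;\mathbb Z)/(p_1)$. So $\varphi$ induces an isomorphism between the cohomology rings of the two fibres, and this preserves a Kähler class. A reordering of a fibre extends to the whole tower by keeping the first stage fixed. By induction on $n$ we may thus assume that $\varphi(t_k')\equiv t_k$ modulo $t_1$ for all $k\geq 2$. Since $\varphi(t_k')$ is a multiple of a single $t_l$, it equals $t_k$.

Finally, if $k$ is null then each of $\alpha_k$ and $\varphi(\alpha'_k)$ is zero or a multiple of an earlier null $t_j$. Moving the null stages to the front, in their given order, is therefore a reordering of both towers. ∎

## 5. Symplectomorphisms between Bott manifolds

**Theorem 1.** *Let $(B,\omega)$ and $(B',\omega')$ be Bott manifolds with Kähler forms, and suppose that $B$ is uncoupled and integral. Then every graded ring isomorphism $\varphi\colon H^*(B';\mathbb Z)\to H^*(B;\mathbb Z)$ with $\varphi[\omega']=[\omega]$ is induced by a symplectomorphism $(B,\omega)\to(B',\omega')$.*

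*Proof.* Reorder as in Proposition 3, and use $\varphi$ to identify the two rings. Then $\alpha_k,\alpha'_k\in\Lambda_{k-1}$ both have square $t_k^2$, and both are congruent to $t_k$ modulo $2\Lambda$.

We construct a tower $M_k=\mathbb P(E_k)\to M_{k-1}$ such that $M_k$ dominates both $B_k$ and $B_k'$. All the diffeomorphisms are composites of those given by Lemma 2. They match the classes $t_i$, and we use them to identify cohomology rings.

This suffices. By Lemma 1, some form in the class $[\omega]$ tames the almost complex structure of $M_n$, and it is isotopic to the pullbacks of both $\omega$ and $\omega'$. The resulting symplectomorphism matches the classes $t_i$. These generate the rational cohomology, and the integral cohomology is torsion-free, so the symplectomorphism induces $\varphi$.

*Step 1: a reduction.* Suppose that $k$ is hyperbolic and that $\alpha_k$ is pure. By integrality $\alpha_k=\pm t_i$, where $i<k$ is hyperbolic. By Example 1, the pullback of $\mathcal O\oplus L_i$ to $B_{k-1}$ has a holomorphic line subbundle with normal class $t_i$. Replace $\alpha_k$ by $\alpha_i$, keeping the other twisting classes. By Lemma 2, applied to the stages $k,\dots,n$, the new Bott manifold dominates $B$.

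Do this in increasing order of $k$, and likewise for $B'$. By transitivity we may assume that $\alpha_k$ and $\alpha'_k$ are mixed for every hyperbolic stage $k$.

*Step 2: null stages.* For these stages we use the standard towers of Choi and Masuda [3].

For each null stage $l$, the class $p_l$ is congruent modulo $2\Lambda$ to $p_i$ for some even null stage $i\le l$. This is clear if $l$ is even. If $l$ is odd, then $p_l\equiv\alpha_l$, which is an odd multiple of $p_j$ for an earlier null stage $j$, and we use induction. By (2) the stage $i$ is unique. Write $x(l)=p_i$. This class is the same for $B$ and $B'$.

For a null stage $k$, set
$$E_k=\begin{cases}\mathcal O\oplus\mathcal O,&\text{if $k$ is even},\\ \mathcal O\oplus\mathcal O(x(k)),&\text{if $k$ is odd}.\end{cases}$$
These stages of $M$ form a Bott tower. For each even null stage $i$ there is a holomorphic projection $M_i\to\mathbb P^1$ that pulls the point class back to $p_i$.

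We show that $M_k$ dominates $B_k$; the proof for $B'_k$ is identical. If $\alpha_k=0$, this is Lemma 2. Otherwise write $\alpha_k=\pm mp_l$ with $m>0$, and put $x=x(l)$. Then $E_k=\mathcal O\oplus\mathcal O(\epsilon x)$, where $\epsilon\in\{0,1\}$ has the parity of $m$. Consider the Bott manifold
$$\widehat M=\mathbb P\big(\mathcal O\oplus\mathcal O(mx)\big)\to M_{k-1}.$$
On $\mathbb P^1$, the bundle $\mathcal O\oplus\mathcal O(\epsilon)$ has a line subbundle $\mathcal O\big(\frac{\epsilon-m}2\big)$, whose normal class has degree $m$. So $M_k$ dominates $\widehat M$, by Lemma 2.

To see that $\widehat M$ dominates $B_k$, we need a holomorphic line subbundle of $\mathcal O\oplus\mathcal O(mx)$ with normal class $mp_l$. If $l$ is even, then $p_l=x$ and we take the first summand. If $l$ is odd, then $p_l=t_l$ and $E_l=\mathcal O\oplus\mathcal O(x)$. Let $z_0,z_1$ be the components of the tautological inclusion $\mathcal O(-1)\to E_l$ on $M_l$, pulled back to $M_{k-1}$. Then $(z_0^m,z_1^m)$ embeds $\mathcal O(-m)$ with normal class $mt_l$, as required.

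*Step 3: hyperbolic stages.* If $\alpha'_k=\pm\alpha_k$, take $E_k=\mathbb C\oplus L$, where $L$ is any $\bar\partial$-bundle of rank one with $c_1(L)=\alpha_k$. Otherwise put
$$u=\tfrac12(\alpha_k+\alpha_k'),\qquad \nu=\tfrac12(\alpha_k-\alpha_k').$$
These classes are non-zero and integral, and $u\nu=0$. By Step 1, Lemma 3 and integrality,
$$u=u_1p_i+u_2p_j,\qquad \nu=\nu_1p_i+\nu_2p_j$$
for even null stages $i<j$. The coefficients are integers by (2), and $u_1\nu_2+u_2\nu_1=0$.

If one coefficient were zero, then $u$ and $\nu$ would both be multiples of $p_i$ or both be multiples of $p_j$. This is impossible, since $\alpha_k^2\neq0$. Hence $u_1u_2$ and $\nu_1\nu_2$ are non-zero and of opposite signs. After changing the signs of $\alpha_k$ and $\alpha'_k$ if necessary, we may assume that $u_1,u_2>0$.

Let $D\subset\mathbb P^1\times\mathbb P^1$ be a smooth connected curve of bidegree $(u_1,u_2)$. The class $(\nu_1,\nu_2)$ has degree zero on $D$. Apply Proposition 1 with $d=1$, and pull the resulting bundle back along the holomorphic map $M_{k-1}\to\mathbb P^1\times\mathbb P^1$ given by the stages $i$ and $j$. This bundle $E_k$ has holomorphic line subbundles with normal classes $\alpha_k$ and $\alpha'_k$, so Lemma 2 applies to both towers.

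*Step 4: ordinary stages.* We construct $E_k$ with the following property.

> $(*)$ Every root of $k$ that lies in $V_{k-1}$ is, up to sign, the normal class of a holomorphic line subbundle of $E_k$.

The classes $\alpha_k$ and $\alpha_k'$ are such roots, so Lemma 2 will again apply. Assume that $(*)$ holds for the earlier ordinary stages. There are three cases.

(a) *The stage $k$ has a pure root in $V_{k-1}$.* By integrality there is a largest $i<k$ with $t_i^2=t_k^2$, and $i$ is ordinary. Let $E_k$ be the pullback of $E_i$. By Example 1 it has a holomorphic line subbundle with normal class $t_i$. By Lemma 3 and the choice of $i$, every root of $k$ in $V_{k-1}$ other than $\pm t_i$ lies in $V_{i-1}$. These roots are covered by $(*)$ for $i$.

(b) *The only roots in $V_{k-1}$ are mixed and equal to $\pm\alpha_k$.* Take $E_k=\mathbb C\oplus L$ with $c_1(L)=\alpha_k$.

(c) *Neither (a) nor (b) holds.* By Lemma 3, the roots in $V_{k-1}$ are, up to sign,
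$$\rho=at_j+b\beta,\qquad\rho^*=bt_j+a\beta,$$
where $j<k$ is non-null and $\beta\in V_{j-1}$ is a root of $j$. Since $B$ is uncoupled, $j$ is ordinary. Replacing $(b,\beta)$ by $(-b,-\beta)$ changes only the sign of $\rho^*$. By $(*)$ for $j$, we may therefore assume that $\beta$ is the normal class of a holomorphic line subbundle $\ell\subset E_j$.

Put $u=\frac12(t_j+\beta)$ and $u'=\frac12(t_j-\beta)$. Then
$$\rho=(a+b)u+(a-b)u',\qquad\rho^*=(a+b)u-(a-b)u'.$$
By integrality $\frac12(\rho\pm\rho^*)\in\Lambda_j$. Taking coefficients of $t_j$ shows that $a\pm b\in\mathbb Z$. After changing the signs of both $a$ and $b$ if necessary, $a+b>0$.

By Example 2, the section $\mathbb P(\ell)\subset M_j$ is the zero set of a holomorphic section of a line bundle with class $u$, and $u'$ restricts to zero on it. Apply Proposition 1 on $M_j$ with $d=a+b$ and $\nu=(a-b)u'$. The pullback of the resulting bundle to $M_{k-1}$ satisfies $(*)$.

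Treating the non-null stages in increasing order, by Step 3 or Step 4 as appropriate, completes the construction. ∎

**Example 5.** Take $B_5$ as in Example 4, with $\alpha_5=\rho_5^*$. Consider classes $\sum c_kt_k$ in which $c_1,c_2,c_3$ are sufficiently large. By Remark 1, such a class on $B_6$ is Kähler exactly when
$$\begin{aligned}&c_6>0,\quad c_5>2c_6,\quad c_4>c_5,&&\text{if }\alpha_6=\rho_6,\\ &c_6>0,\quad c_5>c_6,\quad c_4>c_5+3c_6,&&\text{if }\alpha_6=\rho_6^*.\end{aligned}$$
Neither Kähler cone contains the other. Since ampleness is open in families, the identification of the two rings is not induced by a degeneration of either manifold to the other. Nevertheless, by Theorem 1, the manifolds are symplectomorphic in every common Kähler class.

Now let both $\alpha_6$ and $\alpha_7$ be chosen from $\{\rho_6,\rho_6^*\}$. The four resulting manifolds have the same ring, and they are uncoupled and integral. The class with
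$$(c_4,c_5,c_6,c_7)=(19,9,2,3)$$
is Kähler for the choices $(\rho_6,\rho_6^*)$ and $(\rho_6^*,\rho_6)$, so these are symplectomorphic. It is Kähler for neither of the two intermediate choices.

We next remove the integrality condition, at the cost of passing to a cover.

**Theorem 2.** *Let $(B,\omega)$ and $(B',\omega')$ be Bott manifolds with Kähler forms, with $B$ uncoupled. Let $\varphi\colon H^*(B';\mathbb Z)\to H^*(B;\mathbb Z)$ be a graded ring isomorphism with $\varphi[\omega']=[\omega]$. Then there are Bott manifolds $\widetilde B$, $\widetilde B'$ and finite toric morphisms $\pi\colon\widetilde B\to B$, $\pi'\colon\widetilde B'\to B'$ of equal degree with the following property. For any Kähler forms in the classes $\pi^*[\omega]$ and $\pi'^*[\omega']$, there is a symplectomorphism $f\colon\widetilde B\to\widetilde B'$ such that $f^*\pi'^*=\pi^*\varphi$.*

*Proof.* Identify the rings as in Proposition 3. For positive rational numbers $m_1,\dots,m_n$, put
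$$\tilde t_k=t_k/m_k,\qquad\tilde\alpha_k=\alpha_k/m_k,\qquad\tilde\alpha_k'=\alpha'_k/m_k,\qquad T=\bigoplus_k\mathbb Z\tilde t_k.$$

Divide the stages into blocks. Each null stage is a block by itself. Two non-null stages $i$, $k$ lie in the same block if some multiple of $t_i$ is a root of $k$. We choose the numbers $m_k$ block by block, in the order of the least elements of the blocks.

Consider a block with least element $k_0$. If it is non-null, the requirement that all its squares $\tilde t_k^2$ be equal fixes its numbers $m_k$ up to a common rational factor. For each $k$ in the block, list the following classes:

- $\alpha_k$ and $\alpha_k'$, if $k$ is null;
- those of $\alpha_k$ and $\alpha'_k$ that are mixed, if $k$ is hyperbolic;
- all mixed roots of $k$, if $k$ is ordinary.

By Lemma 3 these lists are finite and lie in $V_{k_0-1}$, where $T$ has already been chosen. We may thus scale the numbers $m_k$ of this block by a common factor so that $\rho/m_k\in T$ for every class $\rho$ listed for $k$.

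At the end, multiply all the $m_k$ by one common factor to make them integers. This preserves the conditions imposed. For a non-null stage $k$, the pure square roots of $\tilde t_k^2$ now have the form $\pm\tilde t_i$. Hence $\tilde\alpha_k,\tilde\alpha'_k\in T$ for every $k$.

By (2) and induction, the classes $\tilde\alpha_k$ are the twisting classes of a Bott tower $\widetilde B$ with $H^2(\widetilde B;\mathbb Z)=\frac12T$. The fibrewise maps $z\mapsto z^{m_k}$ define a finite toric morphism $\pi\colon\widetilde B\to B$ of degree $\prod m_k$, with $\pi^*t_k=m_k\tilde t_k$. The classes $\tilde\alpha_k'$ give $\pi'\colon\widetilde B'\to B'$ in the same way.

The integral cohomology rings of $\widetilde B$ and $\widetilde B'$ are both identified with the subring of $H^*(B;\mathbb Q)$ generated by $\frac12T$. The class $[\omega]$ is Kähler on both, because $\pi$ and $\pi'$ are finite. The manifold $\widetilde B$ is uncoupled, since this condition is unchanged by rescaling the $t_k$. It is also integral: its pure roots have the form $\pm\tilde t_i$, the mixed roots of its ordinary stages lie in $T$, and all its stages are even. Now apply Theorem 1. ∎

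**Remark 2.** In the proof of Theorem 1, the convex cone $\mathcal K(M_n)$ contains the Kähler cones of both $B$ and $B'$. Every class in their convex hull is therefore represented by a symplectic form taming one fixed almost complex structure.

**Remark 3.** The question of Pabiniak and Tolman remains open for Bott manifolds that do not satisfy Definition 3. The main obstacle is case (c) of Step 4. If $B$ is not integral, then $\frac12(t_j+\beta)$ need not be an integral class, and so need not be represented by a section. If $B$ is coupled, then a hyperbolic stage may need three or more holomorphic line subbundles, whereas Proposition 1 supplies two. We know of no counterexample in either situation.
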